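# A Short Proof of the Lower Bound for Testing the Independence of Irrelevant Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seshadri and Ugander proved a finite-sample lower bound on the risk of every test of the Independence of Irrelevant Alternatives (IIA). Their hard instances come from Eulerian orientations of a cycle decomposition of the comparison incidence graph. We give a short, self-contained proof that alters only two probabilities on each cycle. One product identity shows that the altered system is far from IIA, and the rest is the standard second-moment calculation for testing uniformity. The argument needs no orientations and no parity assumptions. It also gives a stronger bound: the factor $8\mu^4\alpha$ in their exponent, where $\mu$ is the average cycle length and $\alpha$ the cycle dispersion index, becomes $32\mu^3$.

## 1. Introduction

A decision maker satisfies IIA if the odds of choosing one item over another do not depend on what else is offered. Equivalently, her choices follow a multinomial logit model [5]. Because this model is so widely used, it matters how much data is needed to check it. Seshadri and Ugander [10] showed that the answer grows at least as the square root of the total size of the choice sets, up to factors determined by the cycles of an associated graph. This paper gives a simpler proof of their theorem.

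**Prior work on hypothesis testing IIA.** Classical tests, such as that of Hausman and McFadden [3], are justified asymptotically. The finite-sample minimax problem was formulated in [10], which contains the only earlier proof of the theorem that we know. That proof orients every cycle of a decomposition and perturbs every probability according to the orientation, keeping the perturbation balanced at every item and every choice set. It separates the result from IIA by following sign constraints around each cycle, and then bounds a second moment in which the cycles are weighted by their lengths.

Makur and Singh obtain matching upper and lower bounds for pairwise comparisons on the complete graph [6], and extend the cycle decomposition construction to generalized Thurstone models [7]. Their results use Frobenius distance and a fixed number of comparisons per pair, so they concern a different testing problem.

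**Prior graphical work on discrete choice.** Under IIA, ratios of choice probabilities multiply to one around a cycle of choice sets. This is the cyclical independence condition of Ahumada and Ülkü [1] and of Echenique and Saito [2]; see also [9]. Our separation lemma is a quantitative form of the necessity of this condition.

**The present work.** Under IIA, any one probability on a cycle is determined by the others. Moving mass between two items in a single choice set therefore already creates a violation, and we show that the length of the cycle does not make this violation cheaper to repair. We make one such move on each cycle, in a random direction. The resulting distributions are Paninski's paired perturbations of the uniform distribution [8], placed on a subset of the coordinates. Their statistical analysis does not involve the graph at all.

From [10] we keep the incidence graph, the uniform null, the product form of IIA, and the idea of giving edge-disjoint cycles independent signs and adding their contributions to the distance. The second-moment calculation is due to Ingster [4] and Paninski [8], and the passage to testing error is Le Cam's method [11]. We write both out in full. Our contribution is the two-edge perturbation and its separation bound, Lemma 1. These replace the orientations, the balance conditions at items, the sign-following argument and the length weights.

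Sections 2 and 3 give the definitions and statements. Sections 4 to 6 contain the entire proof. Section 7 applies the result to particular collections of choice sets.

## 2. Preliminary definitions

### 2.1 Choice systems and IIA

Let $\mathcal X$ be a set of $n$ items, and let $\mathcal C$ be a collection of distinct subsets of $\mathcal X$, each of size at least two. An observation is a pair $(x,C)$ with $x\in C\in\mathcal C$, recording that $C$ was offered and $x$ was chosen. There are $d=\sum_{C\in\mathcal C}|C|$ such pairs. A *choice system* is a probability distribution on them that gives each set $C$ a positive total weight $w(C)$.

The class $\mathcal P^{\mathrm{IIA}}_{\mathcal C}$ consists of the choice systems of the form
$$p(x,C)=w(C)\,\frac{\gamma_x}{\sum_{y\in C}\gamma_y}$$
with nonnegative item weights $\gamma_x$. It contains the uniform distribution $p_0\equiv 1/d$, obtained from $\gamma\equiv1$ and $w(C)=|C|/d$. Setting $u_C=w(C)/\sum_{y\in C}\gamma_y$, every member factors as
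$$p(x,C)=\gamma_x\,u_C. \tag{1}$$

### 2.2 Separation from IIA

Write $\|q-p\|_{\mathrm{TV}}=\frac12\sum_{(x,C)}|q(x,C)-p(x,C)|$. The alternative hypothesis $\mathcal M_{\delta,\mathcal C}$ is the set of choice systems $q$ with $\|q-p\|_{\mathrm{TV}}\ge\delta$ for every $p\in\mathcal P^{\mathrm{IIA}}_{\mathcal C}$.

### 2.3 Comparison incidence graphs

The *comparison incidence graph* $G_{\mathcal C}$ is the bipartite graph on $\mathcal X\cup\mathcal C$ that joins $x$ to $C$ when $x\in C$. Its $d$ edges are the possible observations, so a choice system is a distribution on edges.

A *cycle packing* is a nonempty family $\sigma=\{\sigma_1,\dots,\sigma_\nu\}$ of edge-disjoint simple cycles of $G_{\mathcal C}$. We put
$$\mu(\sigma)=d/\nu .$$
A packing that covers every edge is a *cycle decomposition*. In that case $\mu(\sigma)$ is the average cycle length, and $\alpha(\sigma)=\frac1d\sum_i|\sigma_i|^2$ is the *cycle dispersion index* of [10]. A decomposition exists only when all degrees are even, whereas a packing exists whenever the graph has a cycle.

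## 3. Lower bound on the minimax risk

### 3.1 Minimax risk preliminaries

A test $\phi$ maps $N$ independent observations to $\{0,1\}$, where $1$ means that IIA is rejected. The minimax risk is
$$R_{N,\delta}=\inf_\phi\ \sup_{p\in\mathcal P^{\mathrm{IIA}}_{\mathcal C},\ q\in\mathcal M_{\delta,\mathcal C}}\ \tfrac12\big[p^N(\phi=1)+q^N(\phi=0)\big].$$
Fix $a\in(0,\frac12)$. The sample complexity is $N_\delta=\inf\{N:R_{N,\delta}\le a\}$, and the testing radius is $\delta_N=\inf\{\delta:R_{N,\delta}\le a\}$. The symbol $\gtrsim$ hides a positive constant that depends only on $a$.

### 3.2 Statement of main result

**Theorem 1** (Seshadri and Ugander [10, Theorem 1]). *Let $\sigma$ be a cycle decomposition of $G_{\mathcal C}$, with $\mu=\mu(\sigma)$ and $\alpha=\alpha(\sigma)$. For every $N$ and every $0<\delta\le 1/(2\mu)$,*
$$R_{N,\delta}\ \ge\ \frac12-\frac14\left(\exp\left(\frac{8\mu^4\alpha N^2\delta^4}{d}\right)-1\right)^{1/2}.$$
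*Consequently $N_\delta\gtrsim \dfrac{\sqrt d}{\sqrt{\mu^4\alpha}\,\delta^2}$ for such $\delta$, and $\delta_N\gtrsim\min\left\{\dfrac1\mu,\ \dfrac{d^{1/4}}{\mu\alpha^{1/4}\sqrt N}\right\}$.*

The range $\delta\le1/(2\mu)$ is that of [10]. It is not displayed in their theorem, but their perturbation requires it and they record it at the start of their Section 7. The minimum in the radius bound expresses the same condition. Some restriction is unavoidable: when $\mathcal C$ consists of pairs, $\mathcal M_{\delta,\mathcal C}$ is empty for $\delta>1/2$.

We prove the following stronger statement, on the same range of $\delta$.

**Theorem 2.** *Let $\sigma$ be a cycle packing of $G_{\mathcal C}$, with $\mu=\mu(\sigma)$. For every $N$ and every $0<\delta\le1/(2\mu)$,*
$$R_{N,\delta}\ \ge\ \frac12-\frac14\left(\exp\left(\frac{32\mu^3N^2\delta^4}{d}\right)-1\right)^{1/2}.$$
*Consequently $N_\delta\gtrsim\dfrac{\sqrt d}{\mu^{3/2}\delta^2}$ for such $\delta$, and $\delta_N\gtrsim\min\left\{\dfrac1\mu,\ \dfrac{d^{1/4}}{\mu^{3/4}\sqrt N}\right\}$.*

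## 4. Testing relaxation

Fix a packing $\sigma$ with $\nu$ cycles and a number $\epsilon\in(0,1]$. On each cycle $\sigma_i$ pick a set node $C_i$, and let $x_i,y_i$ be its two neighbors on that cycle. For $z\in\{-1,1\}^\nu$ define
$$q_z=\frac{1+\epsilon b_z}{d},\qquad b_z(x_i,C_i)=z_i,\quad b_z(y_i,C_i)=-z_i,\quad b_z=0\ \text{on all other edges}.$$
The $2\nu$ marked edges are distinct because the cycles are edge-disjoint. Each $q_z$ is nonnegative and has the same set weights as $p_0$, so it is a choice system. On each cycle, $q_z$ raises one edge to $(1+\epsilon)/d$, lowers an adjacent edge to $(1-\epsilon)/d$, and leaves the others at $1/d$.

**Lemma 1.** *For every $z$ and every $p\in\mathcal P^{\mathrm{IIA}}_{\mathcal C}$, we have $\|q_z-p\|_{\mathrm{TV}}\ge\epsilon\nu/(2d)$.*

*Proof.* List the edges of one cycle in order as $e_1,\dots,e_{2k}$, with $e_1$ the raised edge and $e_{2k}$ the lowered edge. Put $r_j=d\,p(e_j)$ and $s_j=d\,|p(e_j)-q_z(e_j)|$. Since the cycles are edge-disjoint, it suffices to show that $\sum_j s_j\ge\epsilon$. We may assume that every $s_j<1$.

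Each node of the cycle meets one odd-numbered edge and one even-numbered edge. By (1), the product of $p$ over the odd edges therefore equals its product over the even edges. Hence
$$\prod_{j\text{ odd}}(1-s_j)\ \le\ \prod_{j\text{ odd}}r_j\ =\ \prod_{j\text{ even}}r_j\ \le\ (1-\epsilon+s_{2k})\prod_{j\text{ even},\ j<2k}(1+s_j).$$
Divide by the last product and use $1/(1+s)\ge1-s$. This gives
$$1-\epsilon+s_{2k}\ \ge\ \prod_{j<2k}(1-s_j)\ \ge\ 1-\sum_{j<2k}s_j,$$
that is, $\sum_j s_j\ge\epsilon$. ∎

## 5. Lower bound on the simplified test

Let $z$ be uniform on $\{-1,1\}^\nu$. The simplified problem is to distinguish $\mathbb P_0=p_0^N$ from the mixture $\mathbb P_1=\mathbb E_z\,q_z^N$.

**Lemma 2.** *Every test $\phi$ satisfies*
$$\mathbb P_0(\phi=1)+\mathbb P_1(\phi=0)\ \ge\ 1-\frac12\left(\exp\left(\frac{2N^2\epsilon^4\nu}{d^2}\right)-1\right)^{1/2}.$$

*Proof.* At observations $\omega_1,\dots,\omega_N$, the likelihood ratio is $L=\mathbb P_1/\mathbb P_0=\mathbb E_z\prod_{t=1}^N(1+\epsilon b_z(\omega_t))$. Write $\mathbb E_0$ for expectation under $\mathbb P_0$. Since $\mathbb E_0L=1$,
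$$1-\mathbb P_0(\phi=1)-\mathbb P_1(\phi=0)=\mathbb E_0[(L-1)\phi]\le\tfrac12\,\mathbb E_0|L-1|\le\tfrac12\,(\mathbb E_0L^2-1)^{1/2}.$$
Let $z'$ be an independent copy of $z$. We have $\sum_e b_z(e)=0$ and $\sum_e b_z(e)b_{z'}(e)=2\sum_i z_iz_i'$. The observations are independent and uniform under $\mathbb P_0$, so
$$\mathbb E_0L^2=\mathbb E_{z,z'}\Big(1+\frac{2\epsilon^2}{d}\sum_i z_iz_i'\Big)^N\le\mathbb E_{z,z'}\exp\Big(\frac{2N\epsilon^2}{d}\sum_i z_iz_i'\Big)=\cosh^\nu\Big(\frac{2N\epsilon^2}{d}\Big).$$
The inequality uses that the base is nonnegative, which holds because $2\nu\le d$. Now apply $\cosh t\le e^{t^2/2}$. ∎

## 6. Proof of main result

*Proof of Theorem 2.* Take $\epsilon=2\mu\delta\le1$. By Lemma 1, every $q_z$ lies in $\mathcal M_{\delta,\mathcal C}$, while $p_0$ satisfies IIA. A supremum is at least an average, so
$$R_{N,\delta}\ge\inf_\phi\tfrac12\big[\mathbb P_0(\phi=1)+\mathbb P_1(\phi=0)\big].$$
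Lemma 2 now gives the risk bound, because $\nu=d/\mu$ and so
$$\frac{2N^2\epsilon^4\nu}{d^2}=\frac{32\mu^3N^2\delta^4}{d}.$$
It follows that $R_{N,\delta}\le a$ requires either $\delta>1/(2\mu)$ or $32\mu^3N^2\delta^4/d\ge\log(1+(2-4a)^2)$. Solving for $N$ and for $\delta$ gives the other two claims. ∎

*Proof of Theorem 1.* A decomposition is a packing. Its cycles have length at least four, so $\mu\ge4$ and $\alpha\ge4$. Thus $32\mu^3\le8\mu^4\alpha$, and each bound of Theorem 2 implies the corresponding bound of Theorem 1. ∎

## 7. Lower bounds for specific comparison incidence graphs

Theorem 2 allows edges to be left uncovered, which makes good families of cycles easy to find. The proofs above do not depend on this section.

### 7.1 All subsets and other dense collections

**Corollary 1.** *If $d\ge3n^2$ and $0<\delta\le1/24$, then $N_\delta\gtrsim\sqrt d/\delta^2$.*

*Proof.* In each $C\in\mathcal C$ choose $\lfloor|C|/2\rfloor\ge|C|/3$ disjoint pairs of items. For each pair $\{x,y\}$, group the sets in which it was chosen two at a time, leaving at most one over. Each group $\{C,C'\}$ gives a four-cycle $x,C,y,C'$. These cycles are edge-disjoint because the pairs chosen within a set are disjoint. Their number is at least $\frac12\big(\frac d3-\binom n2\big)\ge\frac d{12}$, so Theorem 2 applies with $\mu\le12$. ∎

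For the collection of all subsets of size at least two, $d=n(2^{n-1}-1)$, which is at least $3n^2$ when $n\ge5$. Hence $N_\delta\gtrsim\sqrt{n2^n}/\delta^2$ for $\delta\le1/24$. The corresponding bound in [10] is smaller by a factor of $\log^{5/2}n$ and relies on a short cycle decomposition lemma.

### 7.2 All pairs

Let $n\ge3$ and $t=\lfloor n/3\rfloor\ge n/5$. Take three disjoint groups of $t$ items, each indexed by the integers modulo $t$. The $t^2$ triples $(i,j,i+j)$, with one item from each group, have no pair of items in common. They therefore give $t^2$ edge-disjoint six-cycles in $G_{\mathcal C}$. Since $d=n(n-1)$, we get $\mu\le25$, and so $N_\delta\gtrsim n/\delta^2$ for $\delta\le1/50$. This recovers the rate in [10] without requiring $n$ to be odd.

### 7.3 The single big cycle

If $\mathcal C$ consists of $n$ pairs arranged in a cycle, then $d=\mu=\alpha=2n$. For $\delta\le1/(4n)$, the exponent in Theorem 2 is $128\,n^2N^2\delta^4$, compared with $128\,n^4N^2\delta^4$ in Theorem 1.

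## 8. Conclusions

The lower bound for testing IIA follows from the lower bound for testing uniformity together with one elementary fact. A discrepancy placed in a single choice set on a cycle cannot be repaired cheaply elsewhere on that cycle. The argument uses the graph only through the number of edge-disjoint cycles it contains. We do not claim that the factor $\mu^3$ is optimal, and we leave open the exact sample complexity for a general collection.

## References

[1] A. Ahumada and L. Ülkü. Luce rule with limited consideration. *Mathematical Social Sciences* 93, 2018.

[2] F. Echenique and K. Saito. General Luce model. *Economic Theory* 68, 2019.

[3] J. Hausman and D. McFadden. Specification tests for the multinomial logit model. *Econometrica* 52, 1984.

[4] Yu. I. Ingster. Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. *Theory of Probability and Its Applications* 31(2):333–337, 1987.

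[5] R. D. Luce. *Individual Choice Behavior: A Theoretical Analysis*. Wiley, 1959.

[6] A. Makur and J. Singh. Minimax hypothesis testing for the Bradley–Terry–Luce model. arXiv:2410.08360, 2024.

[7] A. Makur and J. Singh. Hypothesis testing for generalized Thurstone models. *International Conference on Machine Learning*, 2025. arXiv:2512.02912.

[8] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Transactions on Information Theory* 54(10):4750–4755, 2008.

[9] J. A. Rodrigues-Neto, M. Ryan and J. Taylor. Cycle conditions for "Luce rationality". *Journal of Mathematical Economics* 117:103094, 2025.

[10] A. Seshadri and J. Ugander. Fundamental limits of testing the independence of irrelevant alternatives in discrete choice. arXiv:2001.07042, 2020. Extended abstract in *ACM Conference on Economics and Computation*, 2019.

[11] B. Yu. Assouad, Fano, and Le Cam. In *Festschrift for Lucien Le Cam*. Springer, 1997.
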